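\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\def\proof{\noindent\textbf{Proof.}~~}
\def\qed{~~$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\begin{document}
\title{\bf\Large Nonradial normalized solutions for nonlinear scalar field equations in every dimension $N\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We look for solutions of
\[
-\Delta u=f(u)-\mu u\quad\text{in }\R^N,\qquad \|u\|_{L^2(\R^N)}^2=m,\qquad u\in H^1(\R^N),
\]
where $m>0$ is prescribed, $\mu$ is unknown, and $f$ is odd, mass subcritical and merely continuous. Under the assumptions used by Jeanjean and Lu for $N\geq4$, we prove that for every $N\geq2$ and every large $m$ there are at least $c\sqrt m$ geometrically distinct nonradial sign-changing solutions. If $f$ behaves like a mass subcritical power near zero, there are infinitely many for every $m>0$. For $N=2,3$ their symmetry groups are finite. The method also gives infinitely many nonradial solutions when $\mu$ is prescribed instead of $m$. No uniqueness or nondegeneracy of ground states is assumed.}

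\section{Introduction}
This paper is concerned with nonradial solutions of the problem
\begin{equation}\tag{$P_m$}\label{P}
\left\{\begin{aligned}
-\Delta u&=f(u)-\mu u\quad\text{in }\R^N,\\
\|u\|_2^2&=m,\\
u&\in H^1(\R^N),
\end{aligned}\right.
\end{equation}
where $N\geq2$, the mass $m>0$ is given, the frequency $\mu\in\R$ is part of the unknown, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. Such \emph{normalized solutions} describe standing waves of nonlinear Schr\"odinger equations, for which the mass is a conserved quantity. They are the critical points of the energy
\[
I(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)dx,\qquad F(t):=\int_0^tf(\tau)d\tau,
\]
on the sphere $S_m:=\{u\in H^1(\R^N)\mid\|u\|_2^2=m\}$. We work with the mass subcritical assumptions of Jeanjean and Lu \cite{JL19}, in which $2^*=2N/(N-2)$, or $2^*=\infty$ if $N=2$:
\begin{itemize}
\item[$(f1)$] $f\in C(\R,\R)$,
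\item[$(f2)$] $f(t)/t\to0$ as $t\to0$,
\item[$(f3)$] $f(t)/|t|^{q-1}\to0$ as $|t|\to\infty$ for some $q<2^*$, and $\limsup_{|t|\to\infty}f(t)t/|t|^{2+4/N}\leq0$,
\item[$(f4)$] $F(t_0)>0$ for some $t_0>0$,
\item[$(f5)$] $f$ is odd.
\end{itemize}

In this setting the minimizers of $I$ on $S_m$ are well understood \cite{Sh14,JL22}, and so is the multiplicity of radial solutions \cite{HT19}. The study of nonradial solutions began with \cite{JL19}. For large $m$ that paper provides one nonradial solution if $N\geq4$, and any prescribed number of them if $N=4$ or $N\geq6$. In the latter dimensions it provides infinitely many for each $m>0$ when
\begin{equation}\label{JL}
\lim_{t\to0}F(t)/|t|^{2+4/N}=+\infty .
\end{equation}
These solutions are invariant under $\mathcal O(M)\times\mathcal O(M)$ for some $M\geq2$ and odd under the exchange of the two blocks of variables, which forces $N\geq4$. Later results for other classes of nonlinearities, such as \cite{JL20b,MS}, have the same restriction. In \cite[Remark 1.3]{JL19} it is asked whether \eqref{P} has nonradial solutions with less symmetry, or in $\R^2$ and $\R^3$. We answer both questions affirmatively.

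Let $\Sym(u)$ be the group of all Euclidean isometries $g$ with $u\circ g=u$. Let $\mathbb D_k\subset\mathcal O(2)$ be the symmetry group of a regular $k$-gon with a vertex on the positive $x_1$-axis, and put
\[
G_k:=\mathbb D_k\times\mathcal O(N-2),
\]
the second factor being absent if $N=2$. Two solutions are \emph{geometrically distinct} if they are not related by an isometry and a possible change of sign. Solutions with symmetry groups $G_k$ and $G_{k'}$, $k\neq k'$, are nonradial and geometrically distinct.

\begin{theorem}\label{T1}
Let $N\geq2$ and let $(f1)$--$(f5)$ hold. Then the following is true.
\begin{itemize}
\item[$(i)$] There are $0<c_1<c_2$ and $k_0\in\mathbb N$ such that, for every integer $k\geq k_0$ and every $m\in[c_1k^2,c_2k^2]$, problem \eqref{P} has a sign-changing solution $u$ with $I(u)<0$, $\mu>0$ and $\Sym(u)=G_k$.
\item[$(ii)$] There are $c,m_0>0$ such that, for every $m\geq m_0$, problem \eqref{P} has at least $c\sqrt m$ geometrically distinct nonradial solutions of negative energy.
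\end{itemize}
\end{theorem}

Thus the multiplicity of nonradial solutions at large mass, obtained in \cite[Theorem 1.2 $(iii)$]{JL19}, holds under the same assumptions in the missing dimensions $N=2,3,5$, and it holds with a rate. Our second result covers all masses and needs no condition at infinity.

\begin{theorem}\label{T2}
Let $N\geq2$, let $(f1)$ and $(f5)$ hold, and suppose that
\begin{equation}\label{power}
\lim_{t\to0^+}f(t)/t^{p-1}=b_0\in(0,\infty)\qquad\text{for some }p\in(2,2+4/N).
\end{equation}
Then, for every $m>0$ and all sufficiently large $k$, problem \eqref{P} has a bounded sign-changing solution $u_k$ with $\Sym(u_k)=G_k$. Moreover $I(u_k)<0$ and $I(u_k)\to0$.
\end{theorem}

The corresponding question for the free equation
\begin{equation}\label{free}
-\Delta u=f(u)-\mu u,\qquad u\in H^1(\R^N),
\end{equation}
with $\mu>0$ fixed, goes back to Berestycki and Lions \cite[Section 10.8]{BL2}. The block symmetry above was introduced for it by Bartsch and Willem \cite{BW93}; see also \cite{LU04}. For general nonlinearities, infinitely many nonradial solutions were found by Mederski \cite{Me20} for $N=4$ and $N\geq6$, and very recently by Ji and Luo \cite{JiLuo} for $N=5$.

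The work closest to ours is that of Musso, Pacard and Wei \cite{MPW12}; see also \cite{AMPW16}. They construct $G_k$-invariant solutions of \eqref{free} for all $N\geq2$ by a Lyapunov--Schmidt reduction, which requires a differentiable nonlinearity and a nondegenerate ground state. For a pure mass subcritical power, their solutions can be rescaled to solve \eqref{P}. For general continuous $f$ and $N=2,3$ we know of no earlier result on either problem. We treat \eqref{free} in Theorem \ref{T3}.

We now describe the proofs. Our solutions consist of about $k^2/(2\pi)$ distant bumps, each close to a ground state or its negative. The positive bumps lie on $k$ spokes, and one negative bump sits between the outer ends of any two adjacent spokes. Bumps of equal sign attract and bumps of opposite sign repel, so the outer ring pushes outwards while the spokes pull it in. This arrangement is a variant of the one in \cite{MPW12}, and the use of $k$ as the large parameter follows Wei and Yan \cite{WY10}.

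Since we cannot linearize, two steps need different arguments. First, we replace the reduction by a minimax theorem on compact convex sets, in which positions and dilations are ascent variables, while profiles and frequency are descent variables. Here we borrow several ideas: working near the whole set of ground states \cite{BJ07}, maximizing over positions \cite{CPS13}, treating the dilation \cite{Je97} and the frequency \cite{HT19} as variables, and removing convex constraints by an invariance property \cite{Mo17}. Second, under $(f2)$ alone a bump need not decay like the Green function of $-\Delta+\mu$, and the usual interaction estimates are unavailable. We determine the tails up to constant factors by barriers built on an exact radial solution. This suffices to read off the size and direction of the forces from the stress tensor.

\begin{remark}
Theorem \ref{T1} also covers the cubic-quintic nonlinearity $f(t)=t^3-t^5$, in particular for $N=2,3$. Indeed, replacing $f$ by $0$ outside $[-1,1]$ gives $(f1)$--$(f5)$, and solutions with $\mu>0$ satisfy $|u|\leq1$ by the maximum principle.
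\end{remark}

\begin{remark}
Condition \eqref{power} is stronger than \eqref{JL}. We do not know whether, for $N=2,3$, conditions $(f1)$--$(f5)$ and \eqref{JL} suffice for nonradial solutions of every mass. We also do not compare $m_0$ with the thresholds of \cite{JL19}.
\end{remark}

Section \ref{S2} contains the minimax theorem, and Section \ref{S3} describes the profiles and positions of the bumps. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}. Section \ref{S5} deals with the free equation.

\section{A minimax theorem}\label{S2}
Let $\mathcal C\subset\R^d$ and $\mathcal X\subset\mathcal E$ be nonempty compact convex sets, where $\mathcal E$ is a Banach space. We say that a continuous function $\Phi:\mathcal C\times\mathcal X\to\R$ is \emph{of class $C^1$} if its derivatives along segments in $\mathcal C$ and in $\mathcal X$ are given by $\Phi_\p(\p,\xi)\in\R^d$ and $\Phi_\xi(\p,\xi)\in\mathcal E^*$, and if $\Phi_\p(\p,\xi)$ and $\langle\Phi_\xi(\p,\xi),\xi'\rangle$ are continuous in $(\p,\xi,\xi')\in\mathcal C\times\mathcal X\times\mathcal X$.

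\begin{theorem}\label{minimax}
Let $\Phi$ be of class $C^1$, let $\xi^0\in\mathcal X$, and put $b:=\max_{\mathcal C}\Phi(\cdot,\xi^0)$. Then there is $(\p,\xi)\in\mathcal C\times\mathcal X$ such that $\Phi(\p,\xi)\leq b$ and
\begin{equation}\label{VI}
\Phi_\p(\p,\xi)\cdot(\p'-\p)\leq0\leq\langle\Phi_\xi(\p,\xi),\xi'-\xi\rangle\qquad\text{for all }(\p',\xi')\in\mathcal C\times\mathcal X .
\end{equation}
\end{theorem}
\proof Suppose not. Then at each point of the compact set $\{\Phi\leq b\}$ some $(\p',\xi')$ makes
\begin{equation}\label{gain}
\Phi_\p(\p,\xi)\cdot(\p'-\p)-\langle\Phi_\xi(\p,\xi),\xi'-\xi\rangle
\end{equation}
positive. This expression is affine in $(\p',\xi')$. A partition of unity therefore gives $\gamma>0$ and a continuous self-map $(P,\Xi)$ of $\mathcal C\times\mathcal X$ such that \eqref{gain}, with $(\p',\xi')=(P,\Xi)(\p,\xi)$, is at least $2\gamma$ on $\{\Phi\leq b\}$.

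Fix $\p^0\in\mathcal C$, $\varepsilon\in(0,1)$ and $l\in\mathbb N$. By Schauder's theorem in $(\mathcal C\times\mathcal X)^{l+1}$, the system
\[
\xi_0=\xi^0,\quad\p_l=\p^0,\quad
\xi_{i+1}=(1-\varepsilon)\xi_i+\varepsilon\Xi(\p_i,\xi_i),\quad
\p_i=\frac{\p_{i+1}+\varepsilon P(\p_i,\xi_i)}{1+\varepsilon}\quad(0\leq i<l)
\]
has a solution. The last equation says that $\p_{i+1}=\p_i-\varepsilon(P(\p_i,\xi_i)-\p_i)$. The derivatives of $\Phi$ are uniformly continuous. Hence, for $\varepsilon$ small independently of $l$,
\[
\Phi(\p_i,\xi_i)\leq b\quad\Longrightarrow\quad\Phi(\p_{i+1},\xi_{i+1})\leq\Phi(\p_i,\xi_i)-\gamma\varepsilon .
\]
As $\Phi(\p_0,\xi^0)\leq b$, we get $\min\Phi\leq b-l\gamma\varepsilon$ for every $l$, which is absurd.\qed

\section{Preliminary results}\label{S3}
From now on $N\geq2$ and $f$ satisfies $(f1)$, $(f2)$ and $(f5)$. We write
\[
J_\mu(v):=I(v)+\frac\mu2\|v\|_2^2,\qquad v^s(x):=v(s^{-1/N}x),\qquad [v]:=|v|+|\nabla v|+|\Delta v| .
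\]
The function
\begin{equation}\label{concave}
s\mapsto J_\mu(v^s)=\frac{s^{1-2/N}}2\|\nabla v\|_2^2+s\int_{\R^N}\Big(\frac\mu2v^2-F(v)\Big)dx
\end{equation}
is concave on $(0,\infty)$. If $v$ is a bounded solution of \eqref{free}, its derivative vanishes at $s=1$ by the Poho\v zaev identity \cite[Proposition 1]{BL1}.

\subsection{Profiles}
Fix a smooth radial function $Z\geq0$ with support $\overline B(0,1)$, integral $1$, and $\partial_rZ<0$ for $0<r<1$. Our \emph{data} are an interval $\Lambda=[\mu_-,\mu_+]\subset(0,\infty)$, an interval $\mathcal S=[s_-,s_+]$ with $0<s_-<1<s_+$, and numbers $\alpha,M>0$ such that
\begin{equation}\label{alpha}
|f(t)|\leq\tfrac12\mu_-|t|\qquad\text{for }|t|\leq2\alpha .
\end{equation}
We fix the scale and the center of a profile by the linear conditions
\begin{equation}\label{gauge}
\int_{\R^N}vZ\,dx=\alpha,\qquad\int_{\R^N}v\nabla Z\,dx=0 .
\end{equation}
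Let $\mathcal B$ be the convex set of those $v\in H^1(\R^N)$ which are invariant under $\mathrm{id}\times\mathcal O(1)\times\mathcal O(N-2)$ and satisfy \eqref{gauge}, $\|v\|_2\leq M$ and $\|v\|_\infty\leq M$. Given $\bar m\geq0$, put
\[
\Psi(v,\mu):=\max_{s\in\mathcal S}J_\mu(v^s)-\tfrac12\mu\bar m,
\]
and let $\mathcal M$ be the set of minimizers of $\Psi$ on $\mathcal B\times\Lambda$. We call $\bar m$ \emph{admissible} if $\mathcal M\neq\emptyset$ and, for each $(v,\mu)\in\mathcal M$,
\begin{itemize}
\item $v$ is positive, radial and nonincreasing in $|x|$, with $\|v\|_2<M$ and $\|v\|_\infty<M$;
\item $v^s$ solves \eqref{free} for some $s\in(s_-,s_+)$.
\end{itemize}
Testing \eqref{free} with the solution and using \eqref{alpha}, we see that a nontrivial solution with $\mu\in\Lambda$ has supremum norm larger than $2\alpha$. In particular $v(0)>2\alpha$ for the profiles above.

\begin{lemma}\label{Lgauge}
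Assume the first condition in $(f3)$ and \eqref{alpha}. Let $\mathcal W$ be an $H^1$-bounded set of positive, radial, nonincreasing solutions of \eqref{free} with frequencies in $\Lambda$.
\begin{itemize}
\item[$(i)$] Each $U\in\mathcal W$ has a dilate $U^\tau$ satisfying \eqref{gauge}.
\item[$(ii)$] If $U\in\mathcal W$ and $v=\pm U^\tau(\cdot-x_0)$ satisfies \eqref{gauge}, then the sign is $+$, $x_0=0$, and $\tau$ lies in a compact subset of $(0,\infty)$ independent of $U$.
\end{itemize}
\end{lemma}
\proof By elliptic regularity $\mathcal W$ is bounded in $W^{1,\infty}$. Hence
\[
2\alpha-C\tau^{-1/N}\leq\int_{\R^N}U^\tau Z\,dx\leq C\tau^{1/2}.
\]
This gives $(i)$, and the bounds on $\tau$ in $(ii)$ once we know that $x_0=0$. The sign is $+$ because $\alpha>0$.

Suppose that $x_0\neq0$; after a rotation, $x_0$ lies on the positive $x_1$-axis. If $\bar x$ is the reflection of $x$ in $\{x_1=0\}$, then $0=\int_{\{x_1>0\}}(v(x)-v(\bar x))\partial_1Z\,dx$. The first factor is nonnegative and the second is negative in the open half ball, so $v(x)=v(\bar x)$ in $B(0,1)$. Thus the radial profile of $U^\tau$ is constant on $\big[\,||x_0|-t|,|x_0|+t\,\big]$ for each $t\in(0,1)$. It follows that $v$ is constant in $B(0,1)$, where it must equal $\alpha$. The equation gives $f(\alpha)=\mu\alpha$, contradicting \eqref{alpha}.\qed

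We use the following facts from \cite{JL22}, valid under $(f1)$--$(f5)$. The function $E_m:=\inf_{S_m}I$ is finite and nonincreasing, and $I(u)\geq\frac14\|\nabla u\|_2^2-C(m)$ whenever $\|u\|_2^2\leq m$. There is $m^*\geq0$ such that $E_m$ is negative and attained for $m>m^*$. For such $m$, every minimizer has constant sign and, after a translation, is radial and monotone in $|x|$.

\begin{lemma}\label{Ladm}
Assume $(f1)$--$(f5)$ and let $m^*<m_1<m_2$. There are data for which every $\bar m\in[m_1,m_2]$ is admissible, $\min\Psi=E_{\bar m}$, and $\mu_-<\mu<\mu_+$ for all $(v,\mu)\in\mathcal M$.
\end{lemma}
\proof Let $\mathcal W$ be the set of nonnegative radial minimizers with mass in $[m_1,m_2]$. It is bounded in $H^1$, and its elements are positive by the strong maximum principle. By the Poho\v zaev identity, the multiplier $\mu(U)$ of $U\in\mathcal W\cap S_m$ satisfies $\frac12\mu(U)m=\frac1N\|\nabla U\|_2^2-E_m$. So we can choose $\Lambda$ with all these multipliers in its interior.

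Choose $\alpha$ as in \eqref{alpha}. Then choose $M$ larger than the $L^2$ and $L^\infty$ norms of all the functions $v$ in Lemma \ref{Lgauge} $(ii)$. On $\mathcal B$ we have $\alpha/\|Z\|_2\leq\|v\|_2\leq M$. We can therefore choose $\mathcal S$ with $s(v):=\bar m/\|v\|_2^2$ in its interior for all $v\in\mathcal B$ and $\bar m\in[m_1,m_2]$. Now
\[
\Psi(v,\mu)\geq J_\mu(v^{s(v)})-\tfrac12\mu\bar m=I(v^{s(v)})\geq E_{\bar m}.
\]
By \eqref{concave}, equality holds at $(U^\tau,\mu(U))$ if $U\in\mathcal W\cap S_{\bar m}$ and $\tau$ is given by Lemma \ref{Lgauge} $(i)$.

Conversely, suppose that equality holds at $(v,\mu)$. Then $v^{s(v)}$ is a minimizer for $E_{\bar m}$, and it belongs to $\mathcal W$ by Lemma \ref{Lgauge} $(ii)$. Moreover the derivative of \eqref{concave} vanishes at $s(v)$. Comparing with the Poho\v zaev identity we get $\mu=\mu(v^{s(v)})$.\qed

For given data we set
\[
t_\pm:=s_\pm^{1/N},\qquad c_0:=\tfrac12\sqrt{\mu_-},\qquad C_0:=2\sqrt{\mu_+},\qquad\kappa:=c_0t_- .
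\]

\begin{lemma}\label{Ldecay}
If $\bar m$ is admissible, there is $K_0\geq1$ such that $[v]\leq K_0e^{-\kappa|x|}$ for all $(v,\mu)\in\mathcal M$.
\end{lemma}
\proof The solution $v^s$ is radial and nonincreasing, so $v^s\leq C|x|^{-N/2}$. Thus $-\Delta v^s+\frac12\mu_-v^s\leq0$ outside a fixed ball, and the maximum principle gives $v^s\leq Ce^{-c_0|x|}$. Since $|\Delta v^s|\leq Cv^s$, interior gradient estimates finish the proof.\qed

\subsection{Configurations}
Let $k$ be a large integer. Put
\begin{equation}\label{param}
\begin{gathered}
A:=\frac{400Nt_+}{\kappa},\qquad\delta:=\frac1{8C_0A},\qquad\theta:=\frac\pi k,\qquad\ell:=A\log k,\qquad L:=\frac{\ell}{4t_+},\\
a:=\big\lfloor(\tfrac12-\delta)/\theta\big\rfloor,\qquad n:=k(a+1).
\end{gathered}
\end{equation}
Then $\delta<10^{-4}$, $n\leq k^2$, and
\begin{equation}\label{small}
e^{-\kappa L}=k^{-100N},\qquad e^{-c_0\ell}\leq k^{-400N},\qquad e^{-4C_0\delta\ell}=k^{-1/2}.
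\end{equation}
In the plane $\R^2\times\{0\}$ let $e=(1,0)$, $e'=(\cos\theta,\sin\theta)$, $e''=(-\sin\theta,\cos\theta)$, and let $\mathsf R$ be the rotation by $2\theta$. For $\mathbf r=(r_0,\dots,r_a)$ put
\[
y_0:=r_0e',\qquad y_j:=r_je\quad(1\leq j\leq a).
\]
Let $Y^-$ be the $G_k$-orbit of $y_0$, let $Y^+$ be the union of the orbits of $y_1,\dots,y_a$, and let $Y:=Y^+\cup Y^-$. Set $\sigma_y:=\pm1$ for $y\in Y^\pm$. We introduce the linear functions
\[
d_1:=2r_1\sin\theta,\qquad d_j:=r_j-r_{j-1}\ \ (2\leq j\leq a),\qquad D:=r_a\sin\theta,\qquad h:=r_0-r_a\cos\theta .
\]
They satisfy
\begin{equation}\label{closing}
D=\tfrac12d_1+\sin\theta\sum_{j=2}^ad_j,\qquad y_0-y_a=he'+De''.
\end{equation}
The vector $\mathbf r$ will range over the nonempty compact convex set
\[
\mathcal Q:=\big\{\mathbf r\ \big|\ \ell\leq D\leq\ell^2,\ \ |h|\leq0.1D,\ \ d_j\geq0.9D\text{ for }1\leq j\leq a\big\}.
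\]
For $\mathbf r\in\mathcal Q$ and large $k$, the set $Y$ has $n$ points and lies in $B(0,k^2/2)$. We call \emph{edges} the pairs $\{y_{j-1},y_j\}$ ($2\leq j\leq a$), $\{y_j,\mathsf Ry_j\}$ ($1\leq j\leq a$), $\{y_a,y_0\}$, and their images under $G_k$.

\begin{lemma}\label{Lgeo}
For large $k$ and $\mathbf r\in\mathcal Q$, distinct points of $Y$ are at distance at least $0.9D$. If they do not form an edge, the distance is at least $\frac54D$.
\end{lemma}
\proof The edges have lengths $d_j$, $2r_j\sin\theta\geq d_1$ and $\sqrt{D^2+h^2}$. For $i,j\geq1$,
\[
|y_i-\mathsf R^ly_j|^2=(r_i-r_j)^2+4r_ir_j\sin^2(l\theta).
\]
So two points of $Y^+$ which do not form an edge are at distance at least $0.9\sqrt2D>\frac54D$. Next, $r_0\sin\theta=(1+o(1))D$, and $r_0\cos\theta-r_j\geq(0.8-o(1))D$ for $1\leq j<a$. Hence $|y_0-\mathsf Ry_j|=|y_0-y_j|\geq(\sqrt{1.64}-o(1))D>\frac54D$ for these $j$. The other spokes and the other points of $Y^-$ are at distance at least $(2-o(1))D$ from $y_0$.\qed

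\section{Proofs of the main results}\label{S4}
All our theorems follow from the next proposition. In it, $k$ runs through any sequence of integers tending to infinity. The symbols $F_k$, $J_{k,\mu}$, $\Psi_k$ denote $F$, $J_\mu$, $\Psi$ with $(f,\bar m)$ replaced by $(f_k,\bar m_k)$.

\begin{proposition}\label{glue}
Let $\bar m$ be admissible, let $\bar m_k\to\bar m$, and let $f_k$ be odd continuous functions such that
\begin{equation}\label{fk}
\sup_{0<|t|\leq T}|f_k(t)-f(t)|/|t|\to0\qquad\text{for every }T>0 .
\end{equation}
For large $k$ there are $\mu_k\in\Lambda$ and a bounded sign-changing solution $u_k\in H^1(\R^N)$ of $-\Delta u=f_k(u)-\mu_ku$ with $\Sym(u_k)=G_k$ and
\begin{equation}\label{level}
J_{k,\mu_k}(u_k)-\tfrac12\mu_kn\bar m_k=n\big(\min\Psi+o(1)\big).
\end{equation}
If $\mu_-<\mu<\mu_+$ for all $(v,\mu)\in\mathcal M$, then in addition $\|u_k\|_2^2=n\bar m_k$.
\end{proposition}

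The proof occupies Subsections \ref{S41}--\ref{S43}. There $k$ is always large, and $c,C$ denote positive constants independent of $k$.

\subsection{The minimax point}\label{S41}
Let $K\geq K_0$ be a constant, to be fixed in Lemma \ref{Lres}. Put $\omega(x):=e^{-\kappa L}e^{-\kappa(|x|-k^2)_+/t_+}$ and
\[
X:=\{v\in\mathcal B\mid[v]\leq Ke^{-\kappa|x|}\},\qquad
X':=\{\phi\in H^2(\R^N)\mid\phi\text{ is $G_k$-invariant},\ [\phi]\leq K\omega\}.
\]
These sets are convex. By elliptic estimates they are bounded in $H^2$ and compact in $H^1\cap W^{1,\infty}$, whose topology we use. By Lemma \ref{Ldecay}, $\mathcal M$ is the set of minimizers of $\Psi$ on $X\times\Lambda$, so it is compact. Our variables are
\[
\p=(\mathbf r,s_0,\dots,s_a)\in\mathcal C:=\mathcal Q\times\mathcal S^{a+1},\qquad
\xi=(v_0,\dots,v_a,\phi,\mu)\in\mathcal X:=X^{a+1}\times X'\times\Lambda .
\]
For $y$ in the orbit of $y_j$, let $v_y:=v_j$ and $x_y:=s_j^{-1/N}\mathsf R_y^{-1}(x-y)$, where $\mathsf R_y$ is the planar rotation taking $e$ to $y/|y|$. The balls $\{|x_y|\leq L+2\}$ are disjoint by Lemma \ref{Lgeo}. Fix a smooth $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define the $G_k$-invariant function
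\begin{equation}\label{ansatz}
u:=\sum_{y\in Y}\sigma_y\eta(|x_y|-L)v_y(x_y)+\Big(1-\sum_{y\in Y}\eta(|x_y|-L)\Big)\phi,
\end{equation}
and set
\[
\Phi(\p,\xi):=J_{k,\mu}(u)-\tfrac12\mu n\bar m_k,\qquad\mathcal R:=-\Delta u+\mu u-f_k(u).
\]
The map $(\p,\xi)\mapsto u$ is continuous into $H^1\cap L^\infty$, bounded in $H^2$, and linear in $(v_0,\dots,v_a,\phi)$. In $L^2$, the derivative $\partial_\p u$ exists and is continuous, and $\mathcal R$ is weakly continuous. Hence $\Phi$ is of class $C^1$ in the sense of Section \ref{S2}, with
\begin{equation}\label{dp}
\Phi_\p=\int_{\R^N}\mathcal R\,\partial_\p u\,dx .
\end{equation}

We use the weight $\varpi:=\max\{\omega,\max_ye^{-\kappa|x_y|}\}$. Its logarithm is $c_0$-Lipschitz. With $C$ independent of $K$, we have
\begin{equation}\label{weight}
\varpi\leq Ce^{-\kappa|x_y|}\ \text{ if }|x_y|\leq L+2,\qquad\varpi\leq C\omega\ \text{ if }\min_y|x_y|\geq L-1,\qquad[u]\leq CK\varpi .
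\end{equation}
In the ball $\{|x_y|\leq L\}$ we have $u=\sigma_yv_y(x_y)$. Outside these balls, $[u]\leq CK\omega$ and $|\partial_{s_j}u|\leq CKL\omega$, while $\|\omega\|_2^2\leq Ck^{-198N}$. Therefore, uniformly on $\mathcal C\times\mathcal X$ and in $j$,
\begin{equation}\label{expand}
\begin{split}
\Phi&=k\sum_{j=0}^a\Big(J_{k,\mu}(v_j^{s_j})-\tfrac12\mu\bar m_k\Big)+O(k^{-2}),\\
\partial_{s_j}\Phi&=k\,\partial_sJ_{k,\mu}(v_j^s)\big|_{s=s_j}+O(k^{-2}).
\end{split}
\end{equation}

Let $(v^*,\mu^*)$ minimize $\Psi_k$ on $X\times\Lambda$, and apply Theorem \ref{minimax} with $\xi^0=(v^*,\dots,v^*,0,\mu^*)$. From now on $(\p,\xi)$ is the resulting point and $u$ is the corresponding function \eqref{ansatz}. We shall prove that $(u_k,\mu_k):=(u,\mu)$ has the required properties.

\begin{lemma}\label{Lnear}
We have $\max_j\dist((v_j,\mu),\mathcal M)\to0$. Moreover \eqref{level} and the last assertion of Proposition \ref{glue} hold.
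\end{lemma}
\proof Combine \eqref{VI} in the variable $s_j$ with \eqref{expand} and the concavity of \eqref{concave}. This gives $J_{k,\mu}(v_j^s)\leq J_{k,\mu}(v_j^{s_j})+O(k^{-3})$ for all $s\in\mathcal S$. Hence
\[
k\sum_{j=0}^a\Psi_k(v_j,\mu)\leq\Phi(\p,\xi)+o(1)\leq\max_{\mathcal C}\Phi(\cdot,\xi^0)+o(1)\leq n\Psi_k(v^*,\mu^*)+o(1).
\]
Each term of the sum is at least $\Psi_k(v^*,\mu^*)$, so each exceeds it by $o(1)$, uniformly in $j$. Since $\Psi_k\to\Psi$ uniformly on the compact set $X\times\Lambda$, the first assertion and \eqref{level} follow. If $\mathcal M\subset X\times(\mu_-,\mu_+)$, then $\mu$ is interior to $\Lambda$, and \eqref{VI} gives $0=2\partial_\mu\Phi=\|u\|_2^2-n\bar m_k$.\qed

\begin{lemma}\label{Lres}
If $K$ is fixed large enough, then for large $k$ there are $\lambda_y,\lambda_y'\in\R$ with
\begin{equation}\label{res}
\mathcal R=\sum_{y\in Y}(\lambda_yZ_y+\lambda'_yZ'_y),\qquad Z_y:=Z(x_y),\quad Z_y':=(\partial_1Z)(x_y).
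\end{equation}
Moreover $\partial_{s_j}\Phi=0$ for all $j$.
\end{lemma}
\proof Here the constants $C$ do not depend on $K$, although the threshold for $k$ may.

\smallskip\noindent\textbf{Claim.} $|f_k(u)|\leq C\varpi$.

By Lemmas \ref{Ldecay} and \ref{Lnear}, $|u|\leq K_0\varpi+o(1)$ uniformly. By $(f2)$ and \eqref{fk} there is $\varepsilon_K>0$ such that $|f_k(t)|\leq|t|/K$ for $|t|\leq\varepsilon_K$ and large $k$. Where $|u|\leq\varepsilon_K$, the Claim follows from \eqref{weight}. Elsewhere $|u|\leq2K_0\varpi\leq2K_0$, so $|f_k(u)|\leq C|u|\leq C\varpi$. This proves the Claim.

\smallskip
Let $\mathcal G:=(-\Delta+\mu)^{-1}$. Its kernel and the gradient of its kernel are integrable against $e^{c_0|x|}$. Hence $|g|\leq\varpi$ implies $[\mathcal Gg]\leq C\varpi$. Put
\[
\tilde u:=\mathcal G\Big(f_k(u)+\sum_y(\lambda_yZ_y+\lambda_y'Z_y')\Big),
\]
where the coefficients are chosen so that $\tilde u-u$ is $L^2$-orthogonal to all $Z_y$ and $Z'_y$. This is a linear system of size $2n$. Its $2\times2$ diagonal blocks are uniformly positive definite, and its other entries are $O(e^{-c_0\ell/2})=o(1/n)$. Its right-hand sides are bounded by $C$, by the Claim and because $|u|\leq M$ on the supports of the $Z_y$. So it has a unique solution, and $|\lambda_y|+|\lambda_y'|\leq C$. Thus $\tilde u$ is $G_k$-invariant and $[\tilde u]\leq C\varpi$.

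Define $\tilde v_j$ and $\tilde\phi$ by
\[
\tilde v_j(x_{y_j}):=\sigma_{y_j}\eta(|x_{y_j}|-L-1)\tilde u(x),\qquad\tilde\phi:=\Big(1-\sum_y\eta(|x_y|-L+1)\Big)\tilde u .
\]
Inserted in \eqref{ansatz}, these functions give back $\tilde u$. Each $\tilde v_j$ has the symmetry required in $\mathcal B$ and satisfies \eqref{gauge}. By \eqref{weight}, $[\tilde v_j]\leq C_1e^{-\kappa|x|}$ and $[\tilde\phi]\leq C_1\omega$, with $C_1$ independent of $K$. We fix $K:=\max\{K_0,C_1\}$.

By Lemma \ref{Lnear}, $\|v_j\|_2<M$ and $\|v_j\|_\infty<M$. Hence an initial part of the segment from $\xi$ to $(\tilde v_0,\dots,\tilde v_a,\tilde\phi,\mu)$ lies in $\mathcal X$, and \eqref{VI} yields
\[
0\leq\int_{\R^N}\mathcal R(\tilde u-u)dx=-\|\nabla(\tilde u-u)\|_2^2-\mu\|\tilde u-u\|_2^2 .
\]
So $\tilde u=u$, which is \eqref{res}.

It remains to show that every $s_j$ is interior to $\mathcal S$. Otherwise, along a subsequence and for some $j=j(k)$, we have $(v_j,\mu,s_j)\to(v,\mu_\infty,s)$ with $(v,\mu_\infty)\in\mathcal M$ and $s\in\{s_-,s_+\}$. By \eqref{res}, $s^{-2/N}\Delta v=\mu_\infty v-f(v)$ for $|x|>1$. By admissibility the same equation holds with some $s'\in(s_-,s_+)$ in place of $s$. Its right-hand side is positive for large $|x|$, so $s=s'$, a contradiction.\qed

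\subsection{Sharp estimates of the tails}
By Lemma \ref{Lres}, $\Delta u=\mu u-f_k(u)$ where $\dist(x,Y)>t_+$. By \eqref{weight} and Lemma \ref{Lnear}, $[u]$ decays exponentially at infinity and, for every fixed $R$ and large $k$,
\begin{equation}\label{rough}
|u(x)|\leq Ce^{-c\dist(x,Y)}+o(1),\qquad\sigma_yu\geq c(R)>0\ \text{ in }B(y,R)\text{ for all }y\in Y.
\end{equation}

We first construct a comparison function. Fix $\varepsilon_0>0$ such that $|f_k(t)|\leq\mu_-|t|/10$ for $|t|\leq\varepsilon_0$ and large $k$, and let $R_0:=10(N-1)/\sqrt{\mu_-}$. The functions $\varepsilon_0e^{-C_0(r-R_0)}$ and $\varepsilon_0e^{-c_0(r-R_0)}$ are an ordered subsolution and supersolution of
\[
w''+\frac{N-1}rw'=\mu w-f_k(w),\qquad r\geq R_0 .
\]
Let $w$ be a solution between them; it depends on $k$. We extend it by $\varepsilon_0$ on $[0,R_0]$. For $r>R_0$ the function $\chi:=-w'/w$ satisfies
\[
\chi'=\chi^2-\frac{N-1}r\chi-\mu+\frac{f_k(w)}w .
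\]
If $\chi>\frac32\sqrt\mu$ somewhere, then $\chi$ blows up at a finite radius. If $\chi<\frac12\sqrt\mu$ somewhere, then $\chi$ becomes and stays negative. Both are impossible. Hence, for $r>R_0$,
\begin{equation}\label{w}
c_0\leq-\frac{w'}w\leq C_0,\qquad b:=-\frac{w''}{w'}\geq\frac{0.9\mu}{\chi}\geq c_0 .
\end{equation}
The same argument shows that $\chi(r)-\sqrt\mu\to0$ as $r$ and $k$ tend to infinity.

For a $C^2$ function $\zeta>R_0$ a direct computation gives
\[
\Delta(w(\zeta))-\mu w(\zeta)+f_k(w(\zeta))=|w'(\zeta)|\,\mathcal L\zeta,\qquad
\mathcal L\zeta:=b(\zeta)(|\nabla\zeta|^2-1)-\Delta\zeta+\frac{N-1}\zeta .
\]
Suppose that $w(\zeta)$ touches $u$ at a point with $\dist(x,Y)>t_+$. The nonlinear terms agree there, and $\Delta u$ is continuous nearby. Therefore, at that point,
\begin{equation}\label{touch}
\mathcal L\zeta\geq0\ \text{ if $w(\zeta)$ touches from above},\qquad\mathcal L\zeta\leq0\ \text{ if it touches from below}.
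\end{equation}
This uses only the continuity of $f_k$.

Let $\varphi(z):=1-z^{-1/2}$, which lies in $[\frac12,1)$ for $z\geq4$. Let $R_1>\max\{4,R_0,t_+\}$ be a large constant, as required in the next two proofs. By \eqref{rough} there is a constant $R_2\geq R_1$ such that $|u|<w(R_1)$ where $\dist(x,Y)\geq R_2$.

\begin{lemma}\label{Lup}
We have $\pm u(x)\leq Cw(\min\{\dist(x,Y^\pm),D\})$ in $\R^N$. Moreover
\begin{equation}\label{up}
|u(x)|+|\nabla u(x)|\leq Cw(\min\{\dist(x,Y),D\})\,e^{-c_0(|x|-k^2)_+}.
\end{equation}
\end{lemma}
\proof We treat $u$; the argument for $-u$ is the same. Put
\[
\Theta(x):=-\frac1{c_0}\log\Big(e^{-c_0D}+\sum_{y\in Y^+}e^{-c_0|x-y|}\Big),\qquad\beta_y:=e^{-c_0(|x-y|-\Theta)},\qquad\beta_*:=e^{-c_0(D-\Theta)},
\]
so that $\beta_*+\sum\beta_y=1$. By Lemma \ref{Lgeo}, $B(x,2D)$ contains at most $C$ points of $Y$. Also $ne^{-c_0D/2}\to0$. Hence
\[
0\leq\min\{\dist(x,Y^+),D\}-\Theta\leq C,\qquad\sum_y\beta_y(|x-y|-\Theta)\leq C .
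\]
We have $|\nabla\Theta|\leq1$. Where $\Theta\geq(N-1)/c_0$, the inequality $1/r\geq1/\Theta-(r-\Theta)/\Theta^2$ gives
\begin{equation}\label{Theta}
\begin{split}
\Delta\Theta&=\sum_y\beta_y\frac{N-1}{|x-y|}+c_0\beta_*-c_0(1-|\nabla\Theta|^2)\\
&\geq\frac{N-1}\Theta-\frac C{\Theta^2}-c_0(1-|\nabla\Theta|^2).
\end{split}
\end{equation}

On the set $\{u>0,\ \dist(x,Y^+)\geq R_2\}$ we have $\dist(x,Y)\geq R_2$ by \eqref{rough}. There we define $z:=w^{-1}(u)>R_1$ and consider the quotient $(\Theta-z)/\varphi(z)$. It tends to $-\infty$ wherever $u\to0$, in particular at infinity. It is at most $2R_2$ where $\dist(x,Y^+)=R_2$.

Suppose that its supremum $\tau$ exceeds $2R_2$. Then $\tau$ is attained at an interior point. Near that point define $\zeta$ by $\zeta+\tau\varphi(\zeta)=\Theta$. Then $\zeta\leq z$, with equality at the point, so $w(\zeta)$ touches $u$ from above. Put $\gamma:=(1+\tau\varphi'(\zeta))^{-1}\in(0,1)$. Since $\varphi''<0$,
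\[
\nabla\zeta=\gamma\nabla\Theta,\qquad\Delta\zeta\geq\gamma\Delta\Theta,\qquad0\leq\Theta-\zeta\leq\tau,\qquad\gamma\tau=2(1-\gamma)\zeta^{3/2}.
\]
From \eqref{w}, \eqref{Theta} and $\tau\geq1$ we obtain
\begin{align*}
\mathcal L\zeta&\leq c_0(\gamma^2|\nabla\Theta|^2-1)+c_0\gamma(1-|\nabla\Theta|^2)+(N-1)\Big(\frac1\zeta-\frac\gamma\Theta\Big)+\frac{C\gamma}{\Theta^2}\\
&\leq-c_0(1-\gamma)+\frac{(N-1)(1-\gamma)}\zeta+\frac{C\gamma\tau}{\zeta^2}\ \leq\ (1-\gamma)\big(-c_0+C\zeta^{-1/2}\big).
\end{align*}
This is negative if $R_1$ is large, contradicting \eqref{touch}. So $z\geq\Theta-2R_2$, and the first assertion follows from \eqref{w} and the boundedness of $u$. Comparison with $e^{-c_0|x|}$ in $\{|x|\geq k^2\}$ and interior gradient estimates then give \eqref{up}.\qed

\begin{lemma}\label{Llow}
Let $y\in Y$ and $0.45D\leq\rho\leq0.6D$. Suppose that all points of $Y$ of the opposite sign are at distance at least $2\rho$ from $y$. Then
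\[
\sigma_yu(x)\geq c\,w(|x-y|)\qquad\text{for }|x-y|\leq\rho-C .
\]
\end{lemma}
\proof We may assume $\sigma_y=1$. Write $r=|x-y|$. Let $\rho_1\leq\rho$ be maximal such that $u>0$ in $B(y,\rho_1)$; by \eqref{rough}, $\rho_1\to\infty$. For $R_2<\rho'<\rho_1$ put
\[
g(r):=-\frac2{c_0}\log\big(1-e^{c_0(r-\rho')}\big),\qquad r<\rho'.
\]
This function satisfies $0<c_0g\leq g'$ and $g''=c_0(g'+\frac12g'^2)$.

With $z=w^{-1}(u)$, consider $(z-r-g(r))/\varphi(r)$ on $\{R_2\leq r<\rho'\}$. It tends to $-\infty$ as $r\to\rho'$, and it is at most $C$ on $\{r=R_2\}$ by \eqref{rough}. Suppose that it has an interior maximum $\tau>0$. Then $w(\zeta)$ touches $u$ from below, where $\zeta:=r+\tau\varphi(r)+g(r)$. Put $\beta:=\tau\varphi'+g'>0$. Then $\zeta''\leq c_0(\beta+\beta^2)$ and $\zeta-r\leq Cr^{3/2}\beta$, so
\[
\mathcal L\zeta\geq c_0(2\beta+\beta^2)-c_0(\beta+\beta^2)-\frac{N-1}r\beta-\frac{(N-1)(\zeta-r)}{r^2}\geq\beta\big(c_0-Cr^{-1/2}\big)>0
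\]
if $R_1$ is large. This contradicts \eqref{touch}. Hence $z\leq r+g(r)+C$. Letting $\rho'\to\rho_1$, and using \eqref{rough} for $r\leq R_2$, we get $u\geq cw(r)$ for $r\leq\rho_1-1$.

It remains to bound $\rho-\rho_1$. If $\rho_1<\rho$, then $u$ has a zero on $\{r=\rho_1\}$. In the annulus $\rho_1-1\leq r\leq\rho$ we have $\Delta u=q(x)u$ with $0\leq q\leq2\mu_+$. On its outer boundary $u\geq-Cw(\rho)$ by Lemma \ref{Lup}. The function
\[
cw(\rho_1)e^{-C_0(r-\rho_1+1)}-(C+c)w(\rho)
\]
is a subsolution of this linear equation, and by \eqref{w} it lies below $u$ on both boundary spheres. So it is nonpositive at the zero of $u$. This gives $w(\rho_1)\leq Cw(\rho)$, hence $\rho-\rho_1\leq C$.\qed

\subsection{Balance of forces}\label{S43}
The stress tensor
\[
\mathbf T:=\Big(\frac12|\nabla u|^2+\frac\mu2u^2-F_k(u)\Big)\mathrm{Id}-\nabla u\otimes\nabla u
\]
satisfies $\operatorname{div}\mathbf T=\mathcal R\nabla u$, since $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$. For $y\in Y$ let $\Omega_y:=\{x\mid|x-y|=\dist(x,Y)\}$ be its Voronoi cell. For $y'\neq y$ put
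\[
\mathbf P(y,y'):=\int_{\Omega_y\cap\Omega_{y'}}\mathbf T\nu\,d\mathcal H^{N-1}=-\mathbf P(y',y),\qquad\nu:=\frac{y'-y}{|y'-y|}.
\]
On the support of $\mathcal R$, a change of $r_j$ merely translates the bumps of the $j$-th orbit. So \eqref{dp} and the divergence theorem give
\begin{equation}\label{force}
\frac1k\partial_{r_j}\Phi=-\frac{y_j}{r_j}\cdot\int_{\Omega_{y_j}}\mathcal R\nabla u\,dx=-\frac{y_j}{r_j}\cdot\sum_{y'\neq y_j}\mathbf P(y_j,y').
\end{equation}
The forces are measured by $\psi(d):=D^{(N-1)/2}w(d/2)^2$. By \eqref{w},
\begin{equation}\label{psi}
e^{-C_0t}\psi(d)\leq\psi(d+t)\leq e^{-c_0t}\psi(d)\qquad\text{for }d\geq0.9D,\ t\geq0 .
\end{equation}

\begin{lemma}\label{Lforce}
Let $y\neq y'$ belong to $Y$ and let $d=|y-y'|$. The following holds uniformly in $y,y'$.
\begin{itemize}
\item[$(i)$] $|\mathbf P(y,y')|\leq C\psi(\min\{d,\frac54D\})$.
\item[$(ii)$] Suppose that $d\leq1.15D$, and that neither $y$ nor $y'$ has a point of $Y$ of sign opposite to its own at distance less than $d$. Then
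\[
\sigma_y\sigma_{y'}\mathbf P(y,y')=\psi(d)(\beta\nu+o(1))\qquad\text{for some }\beta\in[c,C].
\]
\end{itemize}
\end{lemma}
\proof $(i)$ Write the points of the bisecting hyperplane as $x=\frac12(y+y')+x'$ with $x'\perp\nu$. By \eqref{up} and \eqref{small}, the part of the face where $|x-y|\geq D$ contributes at most $Ck^{2N}w(D)^2=o(\psi(\frac54D))$. On the rest of the face $|x-y|-d/2\geq|x'|^2/(2D)$, so
\begin{equation}\label{gauss}
|\mathbf T|\leq Cw(d/2)^2e^{-c_0|x'|^2/D}.
\end{equation}
Integration gives $(i)$.

$(ii)$ By Lemma \ref{Lgeo} and the parallelogram identity, every other point of $Y$ is at distance at least $(0.81D^2-d^2/4)^{1/2}\geq0.6d$ from the midpoint. Fix $B\geq1$. The disc $\{|x'|\leq B\sqrt D\}$ then lies in the face for large $k$. Take any points $\hat x=\hat x(k)$ in this disc and put
\[
V_k(x):=u(\hat x+x)/w(|\hat x-y|).
\]
We have $|\hat x-y|=|\hat x-y'|=d/2+O(B^2)$ and, locally uniformly in $x$,
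\[
|\hat x+x-y|=|\hat x-y|+x\cdot\nu+o(1),\qquad|\hat x+x-y'|=|\hat x-y|-x\cdot\nu+o(1).
\]
Pass to a subsequence along which $\nu$ converges and $\sqrt\mu\to\lambda$. By \eqref{up} and elliptic estimates, we may assume that $V_k\to V$ in $C^1_{\rm loc}$, where $\Delta V=\lambda^2V$ and $|V|<C\cosh(\lambda x\cdot\nu)$.

Every positive entire solution of this equation has the form $\int_{\mathbb S^{N-1}}e^{\lambda x\cdot\vartheta}d\pi(\vartheta)$ for a finite positive measure $\pi$ \cite{CL82}. For $V+C\cosh(\lambda x\cdot\nu)$, the growth bound forces $\pi$ to be supported in $\{\pm\nu\}$. Hence
\[
V=\sigma_yA_1e^{-\lambda x\cdot\nu}+\sigma_{y'}A_2e^{\lambda x\cdot\nu}.
\]
Apply Lemma \ref{Llow} to $y$ and $y'$ with $\rho=d/2$, and let $x\cdot\nu\to\mp\infty$. This gives $A_1,A_2\geq c$, with $c$ independent of $B$. Consequently
\[
\frac{\mathbf T(\hat x)\nu}{w(|\hat x-y|)^2}\to\frac12\big(\lambda^2V^2-(\partial_\nu V)^2\big)\nu=2\lambda^2\sigma_y\sigma_{y'}A_1A_2\,\nu .
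\]
The pairs and the points $\hat x$ were arbitrary. Thus, uniformly on the disc, the normal component of $\sigma_y\sigma_{y'}\mathbf T\nu$ is at least $cw(|x-y|)^2$, and its tangential component is $o(w(d/2)^2)$. Moreover $w(|x-y|)\geq cw(d/2)$ for $|x'|\leq\sqrt D$. By \eqref{gauss} and the proof of $(i)$, the rest of the face contributes at most $(Ce^{-cB^2}+o(1))\psi(d)$. Letting $k\to\infty$ and then $B\to\infty$ proves $(ii)$.\qed

\begin{lemma}\label{Lbal}
The vector $\mathbf r$ is interior to $\mathcal Q$. Hence $\partial_{r_j}\Phi=0$ for $0\leq j\leq a$.
\end{lemma}
\proof Put $T_1:=0$ and
\[
T_j:=e\cdot\mathbf P(y_{j-1},y_j)\ \ (j\geq2),\qquad H_j:=-2e\cdot\mathbf P(y_j,\mathsf Ry_j)\ \ (j\geq1),\qquad\mathbf Q:=\mathbf P(y_0,y_a).
\]
The face between $y_j$ and $\mathsf Ry_j$ lies in a mirror of $G_k$. Its normal is $e''$, and $e\cdot e''=-\sin\theta$. On this face $u$ is small and $\partial_{e''}u=0$, so $\mathbf Te''$ is a nonnegative multiple of $e''$. Thus
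\begin{equation}\label{H}
0\leq H_j\leq C\theta\,\psi(\min\{2r_j\sin\theta,\tfrac54D\}).
\end{equation}
Use \eqref{force}, the symmetry, and Lemmas \ref{Lgeo} and \ref{Lforce} $(i)$. Up to an error $O(n\psi(\frac54D))$, the derivative $\frac1k\partial_{r_j}\Phi$ equals
\[
T_j-T_{j+1}+H_j\ \ (1\leq j<a),\qquad T_a+H_a+2\mathbf Q\cdot e\ \ (j=a),\qquad-2\mathbf Q\cdot e'\ \ (j=0).
\]
We pass to the coordinates $h$, $g_1:=r_1$ and $g_j:=d_j$ ($2\leq j\leq a$), in which $D=\sin\theta\sum g_j$. Let $\Gamma_0:=\frac1k\partial_h\Phi$ and $\Gamma_j:=\frac1k\partial_{g_j}\Phi$. We have $\partial_{g_j}=\sum_{i\geq j}\partial_{r_i}+\cos\theta\,\partial_{r_0}$ and $e-\cos\theta\,e'=-\sin\theta\,e''$. Therefore
\begin{equation}\label{Gamma}
\Gamma_0=-2\mathbf Q\cdot e'+O(\varepsilon),\qquad\Gamma_j=\mathcal T_j-2\sin\theta\,\mathbf Q\cdot e''+O(\varepsilon),\qquad\mathcal T_j:=T_j+\sum_{i\geq j}H_i .
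\end{equation}
Here $\varepsilon:=n^2\psi(\frac54D)=o(\theta\psi(\frac65D))$ by \eqref{small} and \eqref{psi}.

We need one upper bound for the $\mathcal T_j$. By \eqref{closing}, $\bar d:=D/(\frac12+(a-1)\sin\theta)$ is a weighted mean of the $d_j$. By the choice of $a$, $(1+\delta)D\leq\bar d\leq1.1D$. Let $i_*$ be the largest index with $d_{i_*}\geq\bar d$. Then $r_{i_*}\sin\theta\geq D-(a-1)\bar d\sin\theta=\bar d/2$. Since $a\theta\leq1$, Lemma \ref{Lforce} $(i)$ and \eqref{H} give
\begin{equation}\label{weak}
\mathcal T_{i_*}\leq C\psi((1+\delta)D).
\end{equation}
We now exclude each face of $\mathcal Q$ by means of \eqref{VI}.

\smallskip\noindent\textbf{Claim 1.} $h=o(D)$.

Lemma \ref{Lforce} $(ii)$ applies to the pair $y_0,y_a$, whose distance is $d_0:=\sqrt{D^2+h^2}$. By \eqref{closing},
\begin{equation}\label{Q}
\mathbf Q=\psi(d_0)\Big(\beta\,\frac{he'+De''}{d_0}+o(1)\Big),\qquad c\leq\beta\leq C .
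\end{equation}
Replacing $h$ by $0$ keeps us in $\mathcal Q$, so $h\Gamma_0\geq0$. This means $h(h/d_0+o(1))\leq0$, which proves the claim.

\smallskip\noindent\textbf{Claim 2.} $d_j>0.9D$ for $1\leq j\leq a$.

Suppose that $d_j=0.9D$. This is the least possible distance in $Y$, so Lemma \ref{Lforce} $(ii)$ applies to the corresponding edge. With \eqref{H} it gives $\mathcal T_j\geq c\theta\psi(0.9D)$. We may increase $g_j$ and decrease $g_{i_*}$ by the same small amount without leaving $\mathcal Q$. Hence $\Gamma_j\leq\Gamma_{i_*}$, and \eqref{weak} gives $\theta\psi(0.9D)\leq C\psi(D)$. This contradicts \eqref{psi} and \eqref{small}.

\smallskip
By Claims 1 and 2, only the constraints on $D$ can be active. Thus $\Gamma_1,\dots,\Gamma_a$ are all nonnegative if $D=\ell^2$, and all nonpositive if $D=\ell$.

\smallskip\noindent\textbf{Claim 3.} $D<\ell^2$.

Suppose that $D=\ell^2$. By Claim 1, $d_0\leq(1+\delta/2)D$. From \eqref{Gamma}--\eqref{Q} we get
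\[
\Gamma_{i_*}\leq\psi(d_0)\big(Ce^{-c_0\delta\ell^2/2}-c\theta\big)<0,
\]
because $\ell^2/\log k\to\infty$. This is a contradiction.

\smallskip\noindent\textbf{Claim 4.} $D>\ell$.

Suppose that $D=\ell$. Since $|\mathbf Q|\leq C\psi(D)$, we then have $\mathcal T_j\leq C\theta\psi(D)$ for all $j$. If $d_1\leq(1-\delta)D$, this contradicts
\[
\mathcal T_1\geq H_1\geq c\theta\psi(d_1)\geq ce^{c_0\delta\ell}\theta\psi(D).
\]
If $d_1>(1-\delta)D$, then \eqref{closing} provides $j\in\{2,\dots,a-1\}$ with
\[
d_j\leq\frac{(1+\delta)D}{2(a-2)\sin\theta}\leq(1+4\delta)D .
\]
Both $y_{j-1}$ and $y_j$ are at distance at least $\frac54D$ from $Y^-$, so Lemma \ref{Lforce} $(ii)$ applies. By \eqref{psi} and \eqref{small}, $\mathcal T_j\geq T_j\geq ck^{-1/2}\psi(D)$. As $\theta=\pi/k$, this is again a contradiction.\qed

\noindent\textbf{Proof of Proposition \ref{glue}.}
By Lemmas \ref{Lres} and \ref{Lbal}, $\partial_{s_j}\Phi=\partial_{r_j}\Phi=0$. In view of \eqref{dp} and \eqref{res}, this says that
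\[
\int_{\R^N}(\lambda_{y_j}Z+\lambda'_{y_j}\partial_1Z)\,x\cdot\nabla v_j\,dx=0=\int_{\R^N}(\lambda_{y_j}Z+\lambda'_{y_j}\partial_1Z)\,\partial_1v_j\,dx .
\]
If $v_j$ is replaced by a profile $v$ from $\mathcal M$, this system is diagonal, with entries $\int Z\,x\cdot\nabla v<0$ and $\int\partial_1Z\,\partial_1v>0$. The inequalities are strict because $v(0)>2\alpha$ and \eqref{gauge} prevent $v$ from being constant in $B(0,1)$. Since $\mathcal M$ is compact, Lemma \ref{Lnear} shows that the system is invertible for all $j$ and large $k$. Hence $\mathcal R=0$, and $u$ solves the equation. The assertions on energy and mass were proved in Lemma \ref{Lnear}, and $u$ changes sign by \eqref{rough}.

It remains to identify $\Sym(u)$. The open set $\{u<-\alpha\}$ contains $Y^-$, and by \eqref{rough} it lies within distance $C$ of $Y^-$. Its barycenter is $0$. Its matrix of second moments is scalar on $\R^2\times\{0\}$ and on $\{0\}\times\R^{N-2}$, with different values since $r_0\to\infty$. Therefore $\Sym(u)=G'\times\mathcal O(N-2)$ for a closed group $G'$ with $\mathbb D_k\subset G'\subset\mathcal O(2)$. If $G'\neq\mathbb D_k$, then $G'$ contains a rotation by an angle in $[\theta/2,\theta]$. This rotation sends $y_0$ to a point at distance at least $\ell/3$ from $Y^-$, which is impossible.\qed

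\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
\noindent\textbf{Proof of Theorem \ref{T1}.}
Fix $m^*<m_1<m_2$ and take the data of Lemma \ref{Ladm}. By \eqref{param}, $n/k^2\to\gamma:=(\frac12-\delta)/\pi$. Choose $\gamma m_1<c_1<c_2<\gamma m_2$.

If $(i)$ fails, there are a sequence $k\to\infty$ and masses $m(k)\in[c_1k^2,c_2k^2]$ for which no solution as in $(i)$ exists. Along a subsequence, $\bar m_k:=m(k)/n\to\bar m\in[m_1,m_2]$. Proposition \ref{glue} with $f_k=f$ gives sign-changing solutions $u_k$ of mass $m(k)$ with $\mu_k>0$, $\Sym(u_k)=G_k$ and $I(u_k)=n(E_{\bar m}+o(1))<0$. This contradiction proves $(i)$.

For large $m$, Item $(i)$ applies to every integer $k\in[\sqrt{m/c_2},\sqrt{m/c_1}]$. This proves $(ii)$.\qed

\noindent\textbf{Proof of Theorem \ref{T2}.}
The function $f_0(t):=b_0|t|^{p-2}t$ satisfies $(f1)$--$(f5)$. Lemma \ref{Ladm} gives data and an admissible $\bar m>0$ for $f_0$, with $E^0:=\min\Psi<0$. Given $m>0$, define $\varepsilon_k$ and $f_k$ by
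\[
\varepsilon_k^{\,2-N(p-2)/2}\,n\bar m=m,\qquad f_k(t):=\varepsilon_k^{1-p}f(\varepsilon_kt).
\]
Since $p<2+4/N$, we have $\varepsilon_k\to0$. So \eqref{power} gives \eqref{fk} with limit $f_0$. Let $(\hat u_k,\mu_k)$ be given by Proposition \ref{glue} with $\bar m_k=\bar m$. Then
\[
u_k(x):=\varepsilon_k\hat u_k\big(\varepsilon_k^{(p-2)/2}x\big)
\]
solves \eqref{P} with frequency $\varepsilon_k^{p-2}\mu_k$. It is bounded, changes sign, and has symmetry group $G_k$. By \eqref{level}, $I(u_k)=\varepsilon_k^{p-2}(m/\bar m)(E^0+o(1))$, which is negative and tends to $0$.\qed

\section{Nonradial solutions of the free equation}\label{S5}
Proposition \ref{glue} also applies when $\Lambda$ is a single point. This gives the following answer to the question of Berestycki and Lions.

\begin{theorem}\label{T3}
Let $N\geq2$ and $\mu>0$. Assume $(f1)$, $(f2)$, $(f5)$, the first condition in $(f3)$, and that $F(t_0)>\mu t_0^2/2$ for some $t_0>0$. Then, for all large $k$, equation \eqref{free} has a sign-changing solution $u_k$ with $\Sym(u_k)=G_k$, and $J_\mu(u_k)\to\infty$.
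\end{theorem}

These hypotheses are slightly stronger than those of \cite{BL2,Me20,JiLuo}: we require $(f(t)-\mu t)/t$ to have a limit at $0$, and the growth to be bounded by a Sobolev subcritical power. In return, $N=2$ and $N=3$ are included.

Write $J_\mu=\mathcal A-\mathcal V$ with $\mathcal A(v):=\frac12\|\nabla v\|_2^2$, and let
\[
\mathcal P:=\{v\in H^1(\R^N)\setminus\{0\}\mid(N-2)\mathcal A(v)=N\mathcal V(v)\}.
\]
We use the following facts from \cite{BL1,BGK83,BJM09}. The number $c_\mu:=\inf_{\mathcal P}J_\mu$ is positive and attained. Its minimizers are the least action solutions of \eqref{free}, up to a dilation when $N=2$. Up to sign and translation, they are positive, radial and nonincreasing. When $N=2$, they are also exactly the minimizers of $\mathcal A$ on $\{v\neq0\mid\mathcal V(v)\geq0\}$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $\mathcal W$ be the set of positive radial least action solutions. On it $\mathcal A=Nc_\mu/2$, and we check that it is also bounded in $L^2$. If $N\geq3$, then $\mathcal V(U)\geq0$ gives $\|U\|_2^2\leq C\|U\|_{2^*}^{2^*}\leq C$. If $N=2$, suppose that $\tau_i:=\|U_i\|_2\to\infty$. The radial functions $v_i:=U_i(\tau_i\,\cdot)$ are bounded in $H^1$ and satisfy $\int F(v_i)=\mu/2$, so a subsequence has a weak limit $v\neq0$. From $\tau_i^{-2}\Delta v_i=\mu v_i-f(v_i)$ we get $f(v)=\mu v$. By $(f2)$ this is impossible for a nonzero $H^1$ function.

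Take $\Lambda=\{\mu\}$, $\bar m=0$, and $\alpha$ as in \eqref{alpha}. Using Lemma \ref{Lgauge}, choose $M$ as in the proof of Lemma \ref{Ladm}. Note that $|\mathcal V|\leq C$ on $\mathcal B$.

\smallskip\noindent\textbf{Claim.} If $\mathcal S$ is large enough, every $v\in\mathcal B$ with $\Psi(v,\mu)\leq c_\mu$ has a dilate $v^s\in\mathcal P$ with $s\in\mathcal S$.

Let $N\geq3$. By \eqref{gauge} and the Sobolev inequality, $\mathcal A\geq c$ on $\mathcal B$. So the derivative of \eqref{concave} is positive at $s_-$ if $s_-$ is small. If it is nonnegative at $s_+$, then $J_\mu(v^{s_+})\geq\frac2Ns_+^{1-2/N}\mathcal A(v)>c_\mu$ for large $s_+$, which is excluded. Hence it vanishes at some $s\in\mathcal S$, and $v^s\in\mathcal P$.

Let $N=2$. If the Claim fails, there are $v_i\in\mathcal B$ with $\beta_i:=\mathcal V(v_i)\neq0$ and
\begin{equation}\label{pen}
\mathcal A(v_i)\leq c_\mu+\min\{\beta_i/i,\ i\beta_i\}.
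\end{equation}
In particular $\limsup\mathcal A(v_i)\leq c_\mu$ and $\liminf\beta_i\geq0$. Replace $v_i$ by the Schwarz rearrangement of $|v_i|$. This preserves $\beta_i$, \eqref{pen} and the bounds by $M$, and it gives $\int v_iZ\geq\alpha$.

Along a subsequence, $v_i\rightharpoonup v\neq0$ and $\int F(v_i)\to\int F(v)$. So $\mathcal V(v)\geq\limsup\beta_i\geq0$ and $\mathcal A(v)\leq c_\mu$. Thus $v$ is a minimizer: $\mathcal V(v)=0$, $\mathcal A(v)=c_\mu$, and $\mathcal A'(v)=\lambda\mathcal V'(v)$ for some $\lambda>0$. It follows that $\beta_i\to0$ and $v_i\to v$ in $H^1$.

Pick $\phi$ with $\mathcal V'(v)\phi=1$. There are $\tau_i=(1+o(1))\beta_i$ with $\mathcal V(v_i-\tau_i\phi)=0$. Then
\[
c_\mu\leq\mathcal A(v_i-\tau_i\phi)=\mathcal A(v_i)-(\lambda+o(1))\beta_i .
\]
For either sign of $\beta_i$ this contradicts \eqref{pen} when $i$ is large. The Claim is proved.

\smallskip\noindent\textbf{Conclusion.} Enlarge $\mathcal S$ so that its interior contains $1/\tau$ for all $\tau$ in Lemma \ref{Lgauge} $(ii)$. By \eqref{concave}, $\Psi(U^\tau,\mu)=c_\mu$ for the dilates in Lemma \ref{Lgauge} $(i)$. By the Claim, $\min\Psi=c_\mu$, and every minimizer is a dilate of a least action solution. Lemma \ref{Lgauge} $(ii)$ then shows that $\bar m=0$ is admissible. Proposition \ref{glue} with $f_k=f$ and $\bar m_k=0$ gives the solutions $u_k$, with $J_\mu(u_k)=n(c_\mu+o(1))\to\infty$.\qed

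\end{document}
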